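\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Phase Structure and Relaxation of Selfish Dilemma Games\\ and of Fixed-Order Metropolis Sweeps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Toyota found by simulation that spatial dilemma games under a noisy selfish rule pass from period one to period two as the noise grows, almost regardless of the game. This rule is the fixed-order Metropolis algorithm for an Ising model, which can fail to converge when a flip costs nothing. First we determine all communicating classes of this algorithm, for arbitrary couplings, fields and update order on any connected graph. Except on zero-field cycles with couplings of equal size, they are explicit locked orbits of period two and one aperiodic class containing everything else. A nonzero field at a single site removes all locked orbits. Next we prove that, on graphs with degrees between $3$ and $\Delta$, the sweep relaxes on the aperiodic class at least as fast as Glauber dynamics, at every positive finite temperature, up to a factor independent of the number of sites. If the field vanishes nowhere, the same comparison holds for relative entropy. Lastly we return to the games. Outside the locked orbits, which we count on the torus, the period-two motion is a transient whose damping rate is of the order of the inverse noise.
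\end{abstract}

\noindent{\bf key words:} {\it Dilemma Games, Cellular Automaton, Metropolis Algorithm, Systematic Scan, Phase Structure, Spectral Gap}

\section{Introduction}

Many social and physical systems are modelled by discrete units that revise their states in turn. Games on a lattice are a standard example \cite{NM}. When each agent responds noisily to its own payoff, a symmetric game with two actions becomes an Ising model \cite{Blume,SB}. Most of the theory lets agents move at random times, whereas simulations often visit them in a fixed order.

Toyota \cite{Toyota} studied such a fixed-order evolution for the Chicken, Hero, Leader, Stag Hunt and Prisoner's Dilemma (PD) games. An agent switches when this pays, and makes mistakes with a Boltzmann probability governed by a parameter $q$. As $q$ decreases, his simulations show a stationary state, then irregular and damped motion, and finally period two. He described this as a bifurcation common to the games, and reported that the total payoff is largest in the irregular range.

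The same evolution is the Metropolis algorithm \cite{Met} run in fixed order, and its convergence is an old problem. Friedberg and Cameron \cite{FC} found locked configurations on a $4\times4$ lattice, and further examples appear in \cite{MD,BFI}. The best general result we know is due to Br\"ugge, Fischer and Igel \cite{BFI}. They prove that the chain is ergodic if there is no \emph{tie}, that is, if no single flip leaves the probability unchanged. When ties occur they modify the algorithm. The zero-field square lattice has ties, and their theorem does not say what the unmodified algorithm does there.

Rates of convergence have been studied mostly for heat-bath updates. Gaitonde and Mossel \cite{GM} compared fixed and random orders in general. Recently Blanca and Rafid \cite{BR} obtained variance and entropy contraction independent of the volume at bounded degree. Kwon, Jones and Qin \cite{KJQ} allow Metropolis updates, provided each is at operator distance less than one from the heat-bath update. In our setting this again excludes ties. Their bound on the gap of a sweep of $N$ sites is of order $\gamma/N^2$, where $\gamma$ is the gap of Glauber dynamics with rate one per site.

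In this paper we treat the unmodified algorithm, ties included. Theorem~\ref{th:classes} gives its complete ergodic decomposition, and hence a necessary and sufficient condition for convergence. Theorem~\ref{th:rate} bounds its rate from below by a constant times $q\gamma$, with no loss in $N$. Together they explain why the games behave alike, and they show that on a finite lattice there is no bifurcation to period two at any $q>0$.

Section 2 defines the evolution and gives its phase structure. Section 3 treats relaxation. Section 4 applies the results to the five games and to the total payoff. Section 5 contains concluding remarks.

\section{Phase Structure of the Sweep}

\subsection{Spatial games as spin systems}

Let $G=(V,E)$ be a finite connected simple graph with $V=\{1,\dots,N\}$ and $N\ge2$. The numbering is arbitrary and gives the order of updating. Write $\partial v$ for the set of neighbours of $v$, and $\bar\partial v=\partial v\cup\{v\}$. Agent $v$ cooperates (C, $\sigma_v=1$) or defects (D, $\sigma_v=-1$). Let $\Omega=\{\pm1\}^V$, and let $\sigma^v=F_v\sigma$ be $\sigma$ with the spin at $v$ reversed.

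Against each neighbour an agent earns $R$, $S$, $T$ or $P$ when the pair of actions, its own first, is CC, CD, DC or DD. Put
\[
J=\tfrac14(R-S-T+P),\qquad a=\tfrac14(R+S-T-P).
\]
The gain of agent $v$ from switching is $-2\sigma_vm_v(\sigma)$, where
\[
m_v(\sigma)=h_v+\sum_{u\in\partial v}J_{uv}\sigma_u,
\]
with $J_{uv}=J$ and $h_v=a\deg v$. This gain equals $\Phi(\sigma^v)-\Phi(\sigma)$ for the potential \cite{Blume,SB}
\[
\Phi(\sigma)=\sum_{uv\in E}J_{uv}\sigma_u\sigma_v+\sum_vh_v\sigma_v .
\]
In Sections 2 and 3 the fields $h_v$ and the edge couplings $J_{uv}=J_{vu}\neq0$ are arbitrary real numbers. A game with $J=0$ consists of independent two-state chains, and we leave it aside.

\subsection{Selfish evolution}

In \cite{Toyota} the mutation probability is given as $\mu\sim e^{-q|\Delta P|}$, where $\Delta P$ is the gain. We read this as follows: a profitable switch is always made, and any other switch is made with probability $e^{-q|\Delta P|}$. This reading reproduces the alternation of all C and all D reported there at $q=0$. All our statements about the games refer to it.

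Thus $v$ \emph{refuses} to switch with probability
\[
r_v(\sigma)=1-e^{-2q\max(\sigma_vm_v(\sigma),\,0)} .
\]
The update at $v$ and the full sweep are
\[
K_vf(\sigma)=(1-r_v(\sigma))f(\sigma^v)+r_v(\sigma)f(\sigma),\qquad K=K_1K_2\cdots K_N .
\]
Each $K_v$ is reversible for $\pi\propto e^{q\Phi}$, so $\pi K=\pi$. We assume $0<q<\infty$ unless stated otherwise.

\subsection{Locked states and the classification}

The order enters through the antisymmetric matrix $A$ given by $A_{vu}=J_{uv}$ for a neighbour $u>v$, by $A_{vu}=-J_{uv}$ for a neighbour $u<v$, and by $A_{vu}=0$ otherwise. Put
\[
\ell_v(\sigma)=\sum_uA_{vu}\sigma_u .
\]
If a sweep starts at $\sigma$ and all sites before $v$ switch, then $v$ sees the field $h_v+\ell_v(\sigma)$.

Call $v$ \emph{active} in $\sigma$ if $h_v\ne0$ or $\ell_v(\sigma)\ne0$. Call $\sigma$ \emph{locked} if it has no active site, which means that $h\equiv0$ and $A\sigma=0$. Let $\Omega^*$ be the set of unlocked configurations, and $\pi^*=\pi(\cdot\mid\Omega^*)$.

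We call the system \emph{exceptional} if $h\equiv0$ and $G$ is a cycle $x_1,\dots,x_N$ on which $|J_{uv}|$ is constant. In that case put, with indices modulo $N$,
\[
b_i=\sgn(A_{x_ix_{i+1}})\,\sigma_{x_i}\sigma_{x_{i+1}},\qquad \omega(\sigma)=\sum_ib_i .
\]

\begin{theorem}\label{th:classes}
For every order and every $0<q<\infty$ the following hold.
\begin{enumerate}
\item[(a)] If $\sigma$ is locked, then $\{\sigma,-\sigma\}$ is a deterministic orbit of period two.
\item[(b)] If the system is not exceptional, then $\Omega^*$ is a single closed aperiodic class. Hence $K^t(\sigma,\cdot)\to\pi^*$ for every $\sigma\in\Omega^*$.
\item[(c)] If the system is exceptional, then the classes are the nonempty level sets of $\omega$. Those with $|\omega|<N$ are aperiodic, and those with $|\omega|=N$ are locked orbits.
\end{enumerate}
\end{theorem}

In particular, a non-exceptional sweep is ergodic if and only if $h\not\equiv0$ or the equation $A\sigma=0$ has no solution in $\{\pm1\}^V$.

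\subsection{Reduction to single flips}

Call the flip $\sigma\to\sigma^v$ \emph{legal} if $v$ is active in $\sigma$. The reverse flip is then legal too, since $\ell_v$ does not involve $\sigma_v$. Two configurations are \emph{linked} if legal flips lead from one to the other. We often use the following fact:
\begin{equation}\label{eq:wake}
\text{if $v$ is inactive, then reversing any one neighbour makes it active.}
\end{equation}
The two-sweep move in the next proof is taken from \cite[Lemma 1]{BFI}.

\begin{lemma}\label{le:reduce}
The classes of $K^2$ are the classes of linked configurations. A sweep from $\sigma$ always ends in a configuration linked to $-\sigma$.
\end{lemma}

\begin{proof}
The kernel $K^2$ has a strictly positive invariant measure, so accessibility is a symmetric relation. A sweep in which every site switches always has positive probability.

Let $v$ be active in $\sigma$. Then $h_v+\ell_v(\sigma)\ne0$ or $h_v-\ell_v(\sigma)\neq0$. In the first case, exchange $\sigma$ and $\sigma^v$ if necessary so that $\sigma_v(h_v+\ell_v)>0$. Then $v$ alone may refuse, and the two sweeps $\sigma\to-\sigma^v\to\sigma^v$ are possible. In the second case, the same argument applied to the second sweep allows $\sigma\to-\sigma\to\sigma^v$.

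Conversely, during a sweep let $\tau$ be the current configuration with the signs of the sites already visited reversed. A switch leaves $\tau$ unchanged. A refusal at $v$ replaces $\tau$ by $\tau^v$, and it requires $h_v+\ell_v(\tau)\ne0$. So $\tau$ changes only by legal flips. It starts at $\sigma$ and ends at minus the outcome of the sweep. Since legality is invariant under global reversal, the outcome is linked to $-\sigma$, and the outcome of two sweeps is linked to $\sigma$.
\end{proof}

For $B\subset V$, a \emph{$B$-fibre} is the set of configurations with prescribed spins outside $B$. The next argument is familiar from kinetically constrained models \cite{CMRT}.

\begin{lemma}\label{le:free}
Let $B$ be connected, and let some $x\in B$ be active throughout a $B$-fibre. Then the whole fibre is linked by flips in $B$.
\end{lemma}

\begin{proof}
We show by induction on the distance in $B$ from $x$ to $y$ that every $\sigma$ in the fibre is linked to $\sigma^y$. This is clear if $y$ is active in $\sigma$. Otherwise take a neighbour $z\in B$ of $y$ that is closer to $x$. Reverse $z$ by induction, flip $y$ by \eqref{eq:wake}, and reverse $z$ again.
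\end{proof}

\subsection{Effect of a branch point}

The key fact is that one site of degree at least three removes every further obstruction. We prove it in a local form, which is needed in Section 3.

\begin{lemma}\label{le:branch}
Let $B$ be connected and contain the ball of radius $2$ around a site $v$ of degree at least $3$. In any $B$-fibre, all configurations having an active site in $B$ are linked by flips in $B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:free} we may assume that $h=0$ on $B$.

\emph{Step 1: activating $v$.} Follow a path in $B$ from an active site to $v$. Whenever the next site is inactive, flip the present one. By \eqref{eq:wake} we reach a configuration with $\ell_v\ne0$.

\emph{Step 2: the configurations with $\ell_v>0$ are linked.} For $u\in\partial v$ we have:
\begin{equation}\label{eq:nb}
\text{if $\ell_v(\sigma)\ne0$ and $\ell_v(\sigma^u)\ne0$, then $\sigma$ and $\sigma^u$ are linked.}
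\end{equation}
Indeed, either $u$ is active in $\sigma$, or the sequence of flips $v,u,v$ is legal. By raising $\ell_v$ one neighbour at a time, we link any configuration with $\ell_v>0$ to an \emph{aligned} one, in which $A_{vu}\sigma_u>0$ for all $u\in\partial v$.

It remains to reverse a single site $w\in B\setminus\partial v$ of an aligned configuration. The case $w=v$ is clear. Otherwise take a shortest path $v,x,\dots,w$ in $B$. It meets $\partial v$ only at $x$. If $\ell_v\ne0$ for both values of $\sigma_x$, apply Lemma~\ref{le:free} to this path. If not, then
\[
|J_{vx}|=\sum_{u\in\partial v\setminus\{x\}}|J_{vu}| .
\]
The sum has at least two terms, so any one of them satisfies $|J_{vu}|<|J_{vx}|$. After this $u$ is reversed, the values of $\ell_v$ for the two values of $\sigma_x$ are $2|J_{vx}|-2|J_{vu}|>0$ and $-2|J_{vu}|$. We may therefore reverse $u$ by \eqref{eq:nb}, reverse $w$ by Lemma~\ref{le:free}, and restore $u$.

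The same argument links all configurations with $\ell_v<0$.

\emph{Step 3: the two signs are linked.} Suppose they are not. Regard the spins $\tau$ on $\partial v$ as a vertex of a cube of dimension $\deg v\ge3$. By \eqref{eq:nb}, no edge of this cube joins $\ell_v>0$ to $\ell_v<0$. The cube stays connected when two vertices are deleted. Hence at least three patterns $\tau$ have $\ell_v(\tau)=0$.

Fix such a $\tau$, and fix the spins $\xi$ at distance exactly $2$ from $v$. Split $\partial v$ into the nonempty sets $U_\pm=\{u:\pm A_{vu}\tau_u>0\}$. For $u\in\partial v$ write
\[
\ell_u=A_{uv}\sigma_v+z_u+y_u(\xi),\qquad z_u=\sum_{u'\in\partial v}A_{uu'}\tau_{u'},
\]
where $y_u(\xi)$ is linear in $\xi$ and does not depend on $\tau$.

Flipping a site of $U_+$ makes $\ell_v$ negative, and flipping a site of $U_-$ makes it positive. So for neither value of $\sigma_v$ can both sets contain an active site. On the other hand, by \eqref{eq:wake} every $u\in\partial v$ is active for at least one value of $\sigma_v$. Choose $s=s(\tau,\xi)=\pm1$ such that some site of $U_+$ is active when $\sigma_v=s$. Then all of $U_-$ is inactive at $\sigma_v=s$, hence active at $\sigma_v=-s$. It follows that all of $U_+$ is inactive at $\sigma_v=-s$. Since $A_{uv}=-A_{vu}$, both conclusions can be written as
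\begin{equation}\label{eq:tie}
\tau_u\bigl(z_u+y_u(\xi)\bigr)=-s(\tau,\xi)\,|J_{uv}|\qquad(u\in\partial v).
\end{equation}

Antisymmetry gives $\sum_u\tau_uz_u=0$. Summing \eqref{eq:tie}, we get
\[
\sum_u\tau_uy_u(\xi)=-s(\tau,\xi)\sum_u|J_{uv}| .
\]
This is impossible if there are no sites at distance $2$. Otherwise it shows that $s(\tau,-\xi)=-s(\tau,\xi)$. Subtracting \eqref{eq:tie} at $-\xi$ from \eqref{eq:tie} at $\xi$ now gives
\[
\tau_uy_u(\xi)=-s(\tau,\xi)|J_{uv}|\qquad(u\in\partial v).
\]
So $\tau=\pm(\sgn y_u(\xi))_{u\in\partial v}$. With $\xi$ fixed, this leaves at most two patterns $\tau$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:classes}]
Starting from a locked configuration, every site sees zero field and switches. This proves (a). The set $\Omega^*$ is invariant under legal flips and under global reversal, so it is closed.

A site is always active if it has a nonzero field, or is a leaf, or has exactly two neighbours with couplings of different sizes. If such a site exists, Lemma~\ref{le:free} with $B=V$ links all of $\Omega$. If some degree is at least $3$, Lemma~\ref{le:branch} with $B=V$ links all of $\Omega^*$. In both cases $K^2$ is irreducible on $\Omega^*$ by Lemma~\ref{le:reduce}, which proves (b).

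Only the exceptional system remains. There $\sigma_{x_i}\ell_{x_i}$ is a positive constant times $b_i-b_{i-1}$. So the legal flips are exactly the exchanges of unequal adjacent $b_i$. They preserve $\omega$ and generate all rearrangements of $b$, and $b$ determines $\sigma$ up to sign. If $|\omega|=N$, the configuration is locked. If $|\omega|<N$, direct the $i$th edge forwards or backwards according to the sign of $b_i$. This orientation is acyclic, and a flip reverses the edges at the flipped site. Flip the sites in a topological order. Each is a source at its turn, so all flips are legal and $\sigma$ is linked to $-\sigma$. Lemma~\ref{le:reduce} now gives (c). (The quantity $\omega$ is the usual invariant of source-to-sink moves \cite{Pretzel}.)
\end{proof}

\section{Relaxation of the Sweep}

\subsection{Comparison with random updating}

Norms and inner products are those of $L^2(\pi)$. Put
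\[
\nabla_vf=f\circ F_v-f,\qquad \E(f)=\sum_v\|\nabla_vf\|^2,\qquad \Ent\psi=\pi(\psi\log\psi)-\pi(\psi)\log\pi(\psi).
\]
Let $\gamma$ and $\alpha$ be the largest constants such that, for all $f$,
\[
\gamma\Var_\pi f\le\E(f),\qquad \alpha\Ent(f^2)\le\E(f).
\]
Suppose that all degrees are at most $\Delta$, that $0<q\le\bar q$, and that every nonzero value of every $|m_v|$ lies in $[\eta,M]$, where $0<\eta\le M$. For a given game, such $\eta$ and $M$ depend only on the payoffs and on $\Delta$. In this section $c$ and $C$ denote positive constants depending only on $\Delta,\eta,M,\bar q$. They do not depend on $N$, on $q$, or on the order.

With $\kappa=e^{2\bar qM}$ we have
\begin{equation}\label{eq:fe}
\kappa^{-1}\le\pi(\sigma^v)/\pi(\sigma)\le\kappa,\qquad 1-r_v\ge\kappa^{-1}.
\end{equation}
Hence $\gamma$ and $\alpha$ are, up to constants, the spectral gap and the log-Sobolev constant of Glauber dynamics with rate one per site. Testing with a single spin gives $\gamma,\alpha\le C$.

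Call the system \emph{unconstrained} if every site is active in every configuration. This holds whenever all $h_v\ne0$, whether or not there are ties.

\begin{theorem}\label{th:rate}
\begin{enumerate}
\item[(a)] If all degrees are at least $3$, or if the system is unconstrained, then for every $f$ on $\Omega^*$
\[
\Var_{\pi^*}(K^2f)\le\frac{\Var_{\pi^*}f}{1+cq\gamma}.
\]
\item[(b)] If the system is unconstrained, then for every distribution $\nu$ the relative entropy satisfies
\[
D(\nu K^2\,\|\,\pi)\le\frac{D(\nu\,\|\,\pi)}{1+cq\alpha}.
\]
Hence, from any start, $C(q\alpha)^{-1}\log(N/\varepsilon)$ sweeps give total variation distance at most $\varepsilon\in(0,\frac12)$ from $\pi$.
\item[(c)] The factor $q$ is necessary: $f=\sigma_v$ satisfies $\Var_{\pi^*}(K^2f)\ge(1-Cq)\Var_{\pi^*}f$.
\end{enumerate}
\end{theorem}

The hypothesis of (a) cannot simply be dropped, as Theorem~\ref{th:classes}(c) shows. The proof first compares two sweeps with the dynamics of legal flips, and then compares that dynamics with Glauber dynamics.

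\subsection{Smoothing by two sweeps}

Let $c_v$ be the indicator that $v$ is active. We follow one gradient through the product of updates, as in the detectability lemma \cite{AAV} and in \cite{BR}. Those arguments use that each update is a projection. Here an update at a tie is an isometry and dissipates nothing. We therefore compare it with the deterministic flip, and carry a weight along with the gradient.

\begin{proposition}\label{pr:smooth}
For every $f$ and every $\psi\ge0$,
\begin{align}
\sum_v\|c_v\nabla_vK^2f\|^2&\le\frac Cq\bigl(\|f\|^2-\|K^2f\|^2\bigr),\label{eq:sm1}\\
\sum_v\bigl\|c_v\nabla_v\sqrt{K^2\psi}\bigr\|^2&\le\frac Cq\bigl(\Ent\psi-\Ent K^2\psi\bigr).\label{eq:sm2}
\end{align}
\end{proposition}

\begin{proof}
Let $j_1,\dots,j_{2N}$ be the sequence $N,\dots,1,N,\dots,1$. Set $\psi_t=K_{j_t}\psi_{t-1}$, starting from $\psi_0=f$ or $\psi_0=\psi$. For \eqref{eq:sm1} put $u_t=\psi_t$ and $\delta_t=\|\psi_{t-1}\|^2-\|\psi_t\|^2$. For \eqref{eq:sm2} put $u_t=\sqrt{\psi_t}$ and $\delta_t=\Ent\psi_{t-1}-\Ent\psi_t$.

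Write $j=j_t$. By invariance of $\pi$, the number $\delta_t$ is the average over $\sigma$ of the variance, or the entropy, of $\psi_{t-1}$ under the two-point law $K_j(\sigma,\cdot)$. The entropy of a nonnegative function is at least the variance of its square root, as follows from $x\log x\ge2(x-\sqrt x)$. So in both cases
\begin{equation}\label{eq:diss}
\delta_t\ge\pi\bigl(r_j(1-r_j)(\nabla_ju_{t-1})^2\bigr)\ge\kappa^{-1}\|\sqrt{r_j}\,\nabla_ju_{t-1}\|^2 .
\end{equation}

The value $u_t(\sigma)$ is either the mean or the $L^2$ norm of $u_{t-1}$ under $K_j(\sigma,\cdot)$. Both functionals are $1$-Lipschitz in $L^2(K_j(\sigma,\cdot))$. Fix $v$, and let $w$ be an indicator depending only on the spins in $\partial v$.

If $j\notin\bar\partial v$, then $r_j$ does not involve $\sigma_v$, and so $(\nabla_vu_t)^2\le K_j(\nabla_vu_{t-1})^2$. Since $w$ does not involve $\sigma_j$, integration gives
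\begin{equation}\label{eq:far}
\|w\nabla_vu_t\|\le\|w\nabla_vu_{t-1}\| .
\end{equation}
If $j\in\bar\partial v$, compare $u_{t-1}$ with the constant $u_{t-1}(\sigma^j)$. This gives
\[
|u_t-u_{t-1}\circ F_j|\le\sqrt{r_j}\,|\nabla_ju_{t-1}| .
\]
By \eqref{eq:fe} and \eqref{eq:diss},
\begin{equation}\label{eq:near}
\|(w\circ F_j)\nabla_vu_t\|\le\sqrt\kappa\,\|w\nabla_vu_{t-1}\|+C\sqrt{\delta_t}.
\end{equation}

Now let $t$ be either of the two times with $j_t=v$, and take $w=\one\{m_v\ne0\}$. If $m_v\neq0$, the more probable of $\sigma$ and $\sigma^v$ has $r_v\ge1-e^{-2q\eta}\ge cq$. Hence \eqref{eq:diss} gives
\[
\|w\nabla_vu_{t-1}\|^2\le C\delta_t/q .
\]
Apply \eqref{eq:far} and \eqref{eq:near} at the times $t,\dots,2N$. Inequality \eqref{eq:near} is used at most $2(\Delta+1)$ times.

If we start from the later visit to $v$, the neighbours $u<v$ are reversed once, and the final weight is $\one\{h_v+\ell_v\ne0\}$. If we start from the earlier visit, every neighbour is reversed once more, and the final weight is $\one\{h_v-\ell_v\ne0\}$. The sum of these two weights is at least $c_v$. Therefore
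\[
\|c_v\nabla_vu_{2N}\|^2\le\frac Cq\sum_{t:\,j_t\in\bar\partial v}\delta_t .
\]
On summing over $v$, each $\delta_t$ occurs at most $\Delta+1$ times, and $\sum_t\delta_t$ telescopes.
\end{proof}

\subsection{Removal of the constraint}

Let $Q_vf=f-\pi(f\mid\sigma_u,\ u\ne v)$. By \eqref{eq:fe}, $|Q_vf|$ and $|\nabla_vf|$ are comparable pointwise. Each $c_vQ_v$ is an orthogonal projection. Put
\[
H_B=\sum_{v\in B}c_vQ_v,\qquad \D_B(f)=\langle f,H_Bf\rangle=\sum_{v\in B}\|c_vQ_vf\|^2,
\]
and omit the subscript when $B=V$. Then $-H$ generates a kinetically constrained model. Gaps for such models with product or weakly interacting measures are proved in \cite{CMRT}. We need a bound for our constraint, on $\Omega^*$, at every $q$.

\begin{proposition}\label{pr:kcm}
Let all degrees be at least $3$. If $f$ vanishes outside $\Omega^*$ and $\pi(f)=0$, then $\gamma\|f\|^2\le C\D(f)$.
\end{proposition}

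\begin{proof}
These functions form a subspace invariant under $H$. Let $f$ be an eigenfunction in this subspace with the least eigenvalue $\lambda$. We must show that $\lambda\ge c\gamma$.

\emph{Step 1: local inequalities.} Let $B$ be as in Lemma~\ref{le:branch}. Two configurations of a $B$-fibre, each with an active site in $B$, are joined by at most $2^{|B|}$ legal flips. Probabilities within the fibre differ by a factor of at most $\kappa^{|B|}$. Apply the Cauchy--Schwarz inequality along these paths, and sum over pairs and over fibres. We obtain, for every $g$,
\begin{equation}\label{eq:loc}
\|\one_\Lambda(g-\Pi g)\|^2\le C_B\D_B(g),\qquad \|\one_{\Lambda'}Q_vg\|^2\le C_B\D_B(g),
\end{equation}
where $C_B$ depends only on $|B|$ and $\kappa$. In the first inequality, $\Lambda$ is any event on which $B$ contains an active site, and $\Pi g$ is the conditional mean of $g$ given $\Lambda$ and the fibre. In the second, $v\in B$, and $\Lambda'$ is any event on which both $\sigma$ and $\sigma^v$ have an active site in $B$.

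\emph{Step 2: the first active site is rarely distant.} Fix $v$. The cube of a connected graph has a Hamiltonian path starting at any given vertex \cite{Kar}. So we can list the sites as $x_1=v,x_2,\dots,x_N$ with consecutive distances at most $3$. Let $X$ be the event that some site outside $\bar\partial v$ is active. Partition $X$ into the events $Z_j$ that $x_j$ is the first such site in the list.

Let $L$ be a constant to be chosen, and let $B(v)$ be the ball of radius $3L+3$ around $v$. Call $j$ \emph{distant} if $x_j\notin B(v)$; then $j>L$. For distant $j$, put $\Gamma_j=\{x_{j-L},\dots,x_j\}$, and let $B_j$ be the set of sites within distance $2$ of $\Gamma_j$. This set is connected and disjoint from $\bar\partial v$, and Lemma~\ref{le:branch} applies to it. Let $\Lambda_j\supset Z_j$ be the event that $\Gamma_j$ contains an active site. Let $Y_j$ be the part of $\Lambda_j$ lying in those $B_j$-fibres that meet $Z_j$.

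Among $x_{j-L},\dots,x_{j-1}$ choose at least $L/(\Delta^2+1)$ sites at mutual distance at least $3$, and choose one neighbour of each. Given all other spins, inactivity of the chosen sites prescribes the spin of every chosen neighbour, by \eqref{eq:wake}. So in any $B_j$-fibre, the conditional probability that $x_{j-L},\dots,x_{j-1}$ are all inactive is at most
\[
\epsilon=\Bigl(\frac\kappa{1+\kappa}\Bigr)^{L/(\Delta^2+1)} .
\]
Thus $Z_j$ has conditional probability at most $\epsilon$, and $\Lambda_j$ has conditional probability at least $1-\epsilon$. Let $\Pi_j$ be the conditional mean in \eqref{eq:loc} for $B_j$ and $\Lambda_j$. By Jensen's inequality,
\begin{align*}
\|\one_{Z_j}g\|^2&\le2\|\one_{\Lambda_j}(g-\Pi_jg)\|^2+2\|\one_{Z_j}\Pi_jg\|^2\\
&\le2C_{B_j}\D_{B_j}(g)+\frac{2\epsilon}{1-\epsilon}\|\one_{Y_j}g\|^2 .
\end{align*}

We now bound the overlaps. If $\sigma\in Y_j$, its first active site outside $\bar\partial v$ is some $x_i$ with $i\le j$. If $i<j$, this site is inactive in another configuration of the same fibre, so it has a neighbour in $B_j$. In either case $x_i$ lies within distance $3$ of $\Gamma_j$. A given site has this property for at most $(L+1)\Delta^4$ indices $j$. This number therefore bounds the overlap of the events $Y_j$, and also that of the sets $B_j$.

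Choose $L=L(\Delta,\kappa)$ so large that $2(L+1)\Delta^4\epsilon/(1-\epsilon)\le\frac12$. Then, for every $g$,
\begin{equation}\label{eq:hardy}
\sum_{j\ \mathrm{distant}}\|\one_{Z_j}g\|^2\le C\D_{V\setminus\bar\partial v}(g)+\tfrac12\|g\|^2 .
\end{equation}

\emph{Step 3: use of the eigenvalue equation.} Take $g=\one_XQ_vf$. Suppose that $j$ is not distant and $\sigma\in Z_j$. Then $x_j\in B(v)$ is active in both $\sigma$ and $\sigma^v$. The second inequality of \eqref{eq:loc}, together with \eqref{eq:hardy}, gives
\begin{equation}\label{eq:g}
\|g\|^2\le C_1\bigl(\D_{V\setminus\bar\partial v}(g)+\D_{B(v)}(f)\bigr)
\end{equation}
for a constant $C_1$ that does not depend on $v$.

The event $X$ does not involve $\sigma_v$, so $\one_XQ_v$ is an orthogonal projection. It commutes with $c_uQ_u$ for each $u\notin\bar\partial v$. Indeed, $Q_v$ commutes with $Q_u$ by the Markov property, $c_u$ does not involve $\sigma_v$, and $c_u\one_X=c_u$. Consequently
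\begin{align*}
\D_{V\setminus\bar\partial v}(g)&=\langle g,H_{V\setminus\bar\partial v}f\rangle=\lambda\|g\|^2-\langle g,H_{\bar\partial v}f\rangle\\
&\le\lambda\|g\|^2+\|g\|\sqrt{(\Delta+1)\D_{B(v)}(f)} .
\end{align*}
If $C_1\lambda>\frac12$ we are done, because $\gamma\le C$. Otherwise \eqref{eq:g} yields $\|g\|^2\le C\D_{B(v)}(f)$.

If $\sigma\notin X$ and both $\sigma$ and $\sigma^v$ are unlocked, then each has an active site in $\bar\partial v$. These configurations are covered directly by \eqref{eq:loc}. Summing over $v$, we obtain
\begin{equation}\label{eq:star}
\E^*(f):=\sum_v\pi\bigl(\one\{\sigma,\sigma^v\in\Omega^*\}(\nabla_vf)^2\bigr)\le C\D(f)=C\lambda\|f\|^2 .
\end{equation}

\emph{Step 4: extension to the locked states.} Let $\sigma$ be locked. The active sites of $\sigma^x$ are exactly those of $\partial x$. Moreover $\sigma^{xy}=F_xF_y\sigma$ is unlocked whenever $\partial x\ne\partial y$. Fix a site $w$. Put $\tilde f=f$ on $\Omega^*$, and $\tilde f(\sigma)=f(\sigma^w)$ for locked $\sigma$.

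The terms of $\E(\tilde f)$ missing from $\E^*(f)$ involve the differences $f(\sigma^v)-f(\sigma^w)$, with $\sigma$ locked and $v\ne w$. We join these two configurations inside $\Omega^*$ by the path
\[
\sigma^v,\ \sigma^{vw},\ \sigma^w\quad\text{if }\partial v\ne\partial w,\qquad\qquad
\sigma^v,\ \sigma^{vz},\ \sigma^z,\ \sigma^{zw},\ \sigma^w\quad\text{if }\partial v=\partial w,
\]
where $z$ is a fixed neighbour of $w$.

Every edge used has the form $\{\sigma^x,\sigma^{xy}\}$. Given the edge, there are two choices for the endpoint $\sigma^x$. Its active set is $\partial x$, which leaves at most $\Delta$ choices for $x$, and $x$ determines $\sigma$. Then $v$ is $x$, or $y$, or one of at most $\Delta$ sites with $\partial v=\partial w$. So each edge is used at most $2\Delta(\Delta+2)$ times, and \eqref{eq:fe} gives $\E(\tilde f)\le C\E^*(f)$.

Since $f$ has mean zero on $\Omega^*$, we have $\|f\|^2\le\Var_\pi\tilde f$. With \eqref{eq:star} this gives
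\[
\gamma\|f\|^2\le\E(\tilde f)\le C\lambda\|f\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
(a) Centre $f$ on $\Omega^*$ and extend it by zero. Then $K^2f$ is also centred and vanishes outside $\Omega^*$. Proposition~\ref{pr:kcm} and \eqref{eq:sm1} give
\[
\gamma\|K^2f\|^2\le C\D(K^2f)\le\frac Cq\bigl(\|f\|^2-\|K^2f\|^2\bigr).
\]
In the unconstrained case the first inequality follows from the definition of $\gamma$.

(b) If $\nu$ has density $\psi$, then $\nu K^2$ has density $\phi=(K_N\cdots K_1)^2\psi$. Reversing the order only changes the sign of $A$, so \eqref{eq:sm2} applies with all $c_v=1$. Hence
\[
\alpha\Ent\phi\le\E(\sqrt\phi)\le\frac Cq(\Ent\psi-\Ent\phi).
\]
The mixing bound follows from Pinsker's inequality and $D(\nu\|\pi)\le N\log(1+\kappa)$.

(c) Each refusal has probability at most $2qM$, so $|K^2\sigma_v-\sigma_v|\le8qM$. Also $\Var_{\pi^*}\sigma_v\ge c$, by spin reversal symmetry if $h\equiv0$ and by \eqref{eq:fe} otherwise. The triangle inequality finishes the proof.
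\end{proof}

\section{Dilemma Games on the Torus}

Now let $G$ be the $n\times n$ torus with four neighbours, where $n\ge3$ and $N=n^2$. Consider a game with $J\ne0$.

\subsection{Game invariance and the passage to period two}

The field vanishes exactly on the line
\begin{equation}\label{eq:line}
T-R=S-P .
\end{equation}
PD ($T>R>P>S$) and the Hero game ($S>T>R>P$) never meet this line. The Chicken, Leader and Stag Hunt games do. One example is the Chicken point $(R,S,T,P)=(5,-4,9,-8)$ of \cite{Toyota}.

\begin{corollary}\label{co:games}
Take any order and any $0<q<\infty$. Off the line \eqref{eq:line}, the law of the system converges to $\pi$ from every start. On the line, it converges to $\pi^*$ from every unlocked start.

Fix $q_1$ with $3\tanh(q_1|J|)<1$. There are constants $c,C>0$, depending only on the game and $q_1$, such that for all $n$ and all $0<q\le q_1$:
\begin{enumerate}
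\item[(i)] from any start, $|(-1)^t\,\mathbb E\sigma_v(t)-\sigma_v(0)|\le Cqt$ after $t$ sweeps;
\item[(ii)] $\Var_{\pi^*}(K^tf)\le Ce^{-cqt}\Var_{\pi^*}f$ for every $f$;
\item[(iii)] off the line, $Cq^{-1}\log(N/\varepsilon)$ sweeps give total variation distance at most $\varepsilon\in(0,\frac12)$ from $\pi$, from any start.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertions are Theorem~\ref{th:classes}(b). For (i), the probability that $v$ refuses within $t$ sweeps is at most $2qMt$.

For the rest we use a result of Chen, Liu and Vigoda \cite{CLV}. An Ising model with maximum degree $\Delta$, bounded uniform field and $(\Delta-1)\tanh(q|J|)$ bounded away from $1$ satisfies approximate tensorization of entropy, with a constant independent of $N$. Together with \eqref{eq:fe} this gives $\alpha\ge c$, and hence $\gamma\ge c$. Now apply Theorem~\ref{th:rate}.
\end{proof}

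So, from an unlocked start, period two persists only at $q=0$. For small $q>0$ it is a transient that lasts at least of order $1/q$ sweeps, and its correlations in equilibrium decay on that same scale. A run of fixed length must therefore look periodic once $q$ is small enough, whatever the game.

On the line \eqref{eq:line} with $n$ even, reversing one sublattice if necessary makes $\pi$ a zero-field ferromagnet. Its Glauber gap is bounded below uniformly in $n$ for each $q$ with $q|J|<\frac12\log(1+\sqrt2)$ \cite{MOS,LS}. By Theorem~\ref{th:rate}(a), the sweep on $\Omega^*$ then has a gap uniform in $n$ throughout the high-temperature phase.

\subsection{Even and odd lattices}

\begin{proposition}
On the line \eqref{eq:line}, with the row-by-row order, the number of locked configurations is
\[
2^n\quad(n\text{ odd}),\qquad 2^{n+2}\quad(n\equiv0\bmod4),\qquad (2^{n/2+1}-2)^2\quad(n\equiv2\bmod4).
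\]
\end{proposition}

\begin{proof}
Extend $\sigma$ from $\{0,\dots,n-1\}^2$ to $\mathbb Z^2$ by $\sigma(x+n,y)=\sigma(x,y+n)=-\sigma(x,y)$. Then $A\sigma=0$ reads
\[
\sigma(x+1,y)+\sigma(x,y+1)=\sigma(x-1,y)+\sigma(x,y-1).
\]
Put $p=x-y$, $s=x+y$ and $\sigma=(-1)^{\lfloor p/2\rfloor}\zeta$. On each parity class of $p$, the equation says that the mixed difference of $\zeta$ in $p$ and $s$ vanishes. So $\zeta$ is a function of $p$ plus a function of $s$. As $\zeta$ takes at most two values, one summand is constant. On each class, therefore,
\[
\sigma=g(p)\qquad\text{or}\qquad\sigma=(-1)^{\lfloor p/2\rfloor}g(s).
\]
The boundary condition says that $\sigma$ changes sign under $(p,s)\to(p\pm n,s+n)$. In particular $\sigma$ is invariant under $p\to p+2n$.

For odd $n$ this excludes the second form. The first form requires $g(p+n)=-g(p)$, which has $2^n$ solutions. For even $n$ the two classes are independent, and on each class either form has $2^{n/2}$ solutions. The forms coincide only when $g(s)$ is constant. This gives two common solutions if $n/2$ is odd, and none if $n/2$ is even.
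\end{proof}

All other configurations form one aperiodic class. This class contains the four deterministic initial states of \cite{Toyota}, since in each of them site $1$ has at least three equal neighbours.

\subsection{Total hamiltonian}

The sum of all payoffs, called the total hamiltonian in \cite{Toyota}, is
\[
W=N(R+S+T+P)+2(R-P)\sum_v\sigma_v+2J\sum_{uv\in E}\sigma_u\sigma_v .
\]
From an unlocked start, the time average of $W/N$ converges almost surely to $w(q)=\pi^*(W)/N$, by Theorem~\ref{th:classes}. Off the line \eqref{eq:line}, the derivative $w'(0+)$ is the covariance of $W/N$ and $\Phi$ under the uniform law. Hence
\[
w(0+)=R+S+T+P,\qquad w'(0+)=8a(R-P)+4J^2 .
\]
At $q=0$ itself, starting from all C, the average is $2(R+P)$ instead.

For the PD game $(R,S,T,P)=(5,-4,50,-3)$ of \cite{Toyota} with $n=12$, these formulas give $Nw(0+)=6912$, and $576$ at $q=0$. The values reported there are about $7000$ and $700$. However, $w'(0+)=-252$, so the long-run payoff rises as $q\downarrow0$ and then jumps at $q=0$. The gradual fall seen at small $q$ is thus not a long-run effect. By Corollary~\ref{co:games}(i), it is consistent with runs short compared with $1/q$.

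On the line \eqref{eq:line}, $\pi^*$ is symmetric under spin reversal and $\Omega^*$ does not depend on $q$. Hence $Nw'(q)=2\Var_{\pi^*}\Phi$. For the row-by-row order this is positive, because all C and a single defector are unlocked states with different potentials. In these games noise always lowers the long-run payoff, so an optimum at intermediate noise is not common to all the games.

\section{Concluding Remarks}

We have determined the ergodic structure of the fixed-order selfish rule, and with it that of fixed-order Metropolis sweeps for Ising models on all connected graphs. Ties cause no loss of ergodicity beyond the locked orbits and the conserved quantity on exceptional cycles. For degrees between $3$ and $\Delta$, they also cause no volume-dependent loss in the rate of relaxation relative to Glauber dynamics. The game invariance seen in \cite{Toyota} reflects the fact that only the two numbers $J$ and $a$ enter the dynamics.

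Two questions remain. At zero field, Theorem~\ref{th:rate}(a) gives only $O(N/(q\gamma))$ sweeps from the worst unlocked start, and we have not found the true order on the torus. Also, our constants deteriorate quickly with $\Delta$, and a comparison for dense graphs would require a different argument.

\end{document}
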